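\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{IntroThm}{Theorem}
\newtheorem*{IntroCor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{IntroRemark}{Remark}
\newtheorem*{IntroNotConv}{Notation and Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\sing}{\mathrm{sing}}
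\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\newcommand{\sY}{\mathcal Y}

\title[Riemann-Roch for cycles on a singular scheme]{Riemann-Roch for cycles on a singular scheme, and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Noetherian scheme with an ample invertible sheaf, and let $X^*$ be a closed subset with regular complement. For each $q>\dim X^*$ we construct a Chern class $c_q$ from $K_0(X)$ to a Chow group $\CH^q(X,X^*)$ of Levine-Weibel type, and prove Riemann-Roch without denominators for it. For $0$-cycles on a scheme of dimension $d$, it follows that $(d-1)!$ kills the kernel of the cycle class map to $K_0(X)$. Levine proved this for quasi-projective schemes over an infinite field. We also show that the exponent $(d-1)!$ is attained by a reduced projective scheme, for every $d$ and over every field.
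\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a smooth quasi-projective variety $X$, the cycle class and the $q$th Chern class give maps in both directions between $\CH^q(X)$ and $\gr^qK_0(X)$. By the theorem of Grothendieck and Jouanolou \cite{Jo}, both composites equal $(-1)^{q-1}(q-1)!$.

When $X$ is singular, a subvariety need not have a class in $K_0(X)$. Levine and Weibel \cite{LW} therefore considered $0$-cycles that avoid a closed subset $X^*$ containing the singularities, modulo divisors of functions on curves that are local complete intersections along $X^*$. Levine \cite[Theorem 1]{L} recently proved the Riemann-Roch theorem for this group, when $X$ is quasi-projective of dimension $d$ over an infinite field and reduced away from its components of smaller dimension. The field enters his proof through Bertini's theorem, Kleiman's transversality theorem, and resolutions or alterations.

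We prove the theorem without a base field, and in every codimension $q>\dim X^*$. The group $\CH^q(X,X^*)$ is generated by the integral closed subschemes of codimension $q$ that miss $X^*$, with the relations of Definition~\ref{def:CH}. For $q=d$ it is the group of \cite{L}. If $X\setminus X^*$ is regular, let $F^qK_0(X)$ be generated by the classes $[\sO_Z]$, for $Z$ integral, closed, of codimension $\ge q$ and disjoint from $X^*$. Put $\gr^qK_0(X)=F^q/F^{q+1}$.

\begin{IntroThm}\label{thm:A}
Let $X$ be a Noetherian scheme with an ample invertible sheaf, let $X^*$ be a closed subset with regular complement, and let $q$ be a positive integer with $q>\dim X^*$. There is a map of pointed sets $c_q:K_0(X)\to\CH^q(X,X^*)$ such that:
\begin{enumerate}
\item $c_q$ induces a homomorphism $\gr^qK_0(X)\to\CH^q(X,X^*)$;
\item $Z\mapsto[\sO_Z]$ induces a surjection $\cl^q:\CH^q(X,X^*)\to\gr^qK_0(X)$;
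\item $c_q\circ\cl^q$ and $\cl^q\circ c_q$ are multiplication by $(-1)^{q-1}(q-1)!$.
\end{enumerate}
\end{IntroThm}

\begin{IntroCor}
Suppose moreover that $X$ has dimension $d\ge1$ and $\dim X^*<d$. Then $\cl^d:\CH^d(X,X^*)\to K_0(X)$ has kernel killed by $(d-1)!$. Its image is the subgroup generated by the classes of all regular points of $X$ of codimension $d$.
\end{IntroCor}

This applies in particular to varieties over finite fields, and to singular schemes quasi-projective over $\Z$. Our second result determines the best exponent.

\begin{IntroThm}\label{thm:B}
Let $k$ be any field and let $d\ge1$. There is a reduced projective $k$-scheme $X$ of pure dimension $d$, and a nowhere dense closed subset $X^*\supset X_\sing$, such that the kernel of $\cl^d:\CH^d(X,X^*)\to K_0(X)$ contains an element of order exactly $(d-1)!$. If $k$ is algebraically closed, one may take $X^*=X_\sing$.
\end{IntroThm}

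Before \cite{L}, the Riemann-Roch theorem for singular surfaces was treated by Biswas-Srinivas \cite{BS} and Binda-Krishna-Saito \cite{BKS}, and affine cases of the Corollary by Gupta-Krishna \cite{GK}. For reduced affine varieties of dimension $\ge2$ over an algebraically closed field the kernel vanishes, because the Chow group is torsion free \cite{Kr}. Groups of higher-dimensional cycles avoiding the singular locus were studied by Collino \cite{Co} and Pedrini-Weibel \cite{PW}. The introduction of \cite{L} describes an unpublished approach of Levine to all codimensions over a field.

The main step toward Theorem~\ref{thm:A} is a push-forward for projective local complete intersection morphisms (\S\ref{sec:pres}). Its construction shows that the relations defining the lci Chow group of Binda-Krishna \cite{BK} already hold in the Levine-Weibel group. We use the linkage argument of \cite[\S3]{BS} and \cite[\S2]{L}, carried out on a finite flat cover where prime avoidance suffices. The push-forward allows us to define $c_q$ through Segre classes and the splitting principle, as in \cite[Chapter 3]{Fu} and \cite{El}. We then compute it by deformation to the normal cone, as in \cite[Chapter 15]{Fu}.

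\begin{IntroRemark}
The ample invertible sheaf is needed: on a complete non-projective surface the kernel of $\cl^2$ need not be torsion (Example~\ref{ex:nonproj}). The schemes constructed for Theorem~\ref{thm:B} are reducible. In the setting of \cite{L}, our $c_d$ agrees with Levine's on $F^dK_0(X)$ by (3); we do not compare them on the rest of $K_0(X)$.
\end{IntroRemark}

\begin{IntroNotConv}
1. Schemes are Noetherian, $\dim\emptyset=-\infty$, and the codimension of $x\in X$ is $\dim\sO_{X,x}$. A morphism to $X$ is \emph{lci of codimension $c$}, or \emph{of relative dimension $-c$}, if it factors locally through a regular immersion of codimension $r+c$ into $\A^r_X$.

2. We write $\sO(1)$ for a chosen ample invertible sheaf, $V(s)$ for the zero scheme of a section $s$, and $X_s$ for its complement. A finite subset of $X$ has arbitrarily small affine neighborhoods $X_s$ on which $\sO(1)$ is trivial, with $s$ a section of some $\sO(a)$, $a>0$.

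3. A Cohen-Macaulay scheme is universally catenary, and minus the codimension is a dimension function on it. So the basic theory of cycles \cite[Chapters 1--3]{Fu} applies over it; see \cite{St}. In particular, the proper push-forward of $\Div f$ from an integral scheme is $\Div\Nm f$ if the map to the image is generically finite, and is zero otherwise.

4. For $Z\subset W$ closed we use the exact sequence
\[
K_1(W)\to K_1(W\setminus Z)\xrightarrow{\partial}K_0(W\on Z)\to K_0(W),
\]
its compatibility with products, and the fact that $K_*(W\on Z)$ is unchanged when $W$ is replaced by an open neighborhood of $Z$ \cite[Theorems 7.1, 7.4]{TT}. If $g$ has divisor $D_1-D_2$, with $D_i$ effective Cartier divisors supported in $Z$, then $\partial g=[\sO_{D_1}]-[\sO_{D_2}]$.
\end{IntroNotConv}

\section{Cycles on a singular scheme}

A \emph{pair} $(X,X^*)$ is a scheme $X$ with an ample invertible sheaf, together with a closed subset whose complement is Cohen-Macaulay. Let $q>\dim X^*$ be an integer. Let $Z^q(X,X^*)$ be the free abelian group on the integral closed subschemes of $X$ of codimension $q$ that miss $X^*$. We view its elements as cycles on $X\setminus X^*$.

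\begin{definition}\label{def:CH}
A \emph{relation} $(C,f)$ consists of an open neighborhood $\Omega$ of $X^*$, a finite morphism $\nu:C\to\Omega$ and a function $f$, such that:
\begin{enumerate}
\item[(i)] $S=\nu^{-1}(X^*)$ is a finite set of closed points, at each of which $\nu$ is lci of codimension $q-1$;
\item[(ii)] each generic point $\eta$ of $C\setminus S$ maps to a point of codimension $q-1$;
\item[(iii)] $f$ is a unit on a dense open subset $C_0\supset S$ of $C$.
\end{enumerate}
Let $m_\eta$ be the length of $\sO_{C,\eta}$, and put
\[
\Div(C,f)=\sum_\eta m_\eta\Div\big(\Nm_{k(\eta)/k(\nu(\eta))}f(\eta)\big),
\]
each divisor being taken on the closure of $\nu(\eta)$ in $X\setminus X^*$. This cycle is supported in the closed set $(X\setminus\Omega)\cup\nu(C\setminus C_0)$, so it lies in $Z^q(X,X^*)$.

The relation is \emph{embedded} if $\nu$ is a closed immersion. Let $R^q(X,X^*)$ be generated by the divisors of the embedded relations, and put
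\[
\CH^q(X,X^*)=Z^q(X,X^*)/R^q(X,X^*).
\]
\end{definition}

In an embedded relation we may pass to the closure of $C$, so that $\Omega=X$, and discard the isolated points of $C$ that lie in $X^*$. Thus, for an admissible pair in the sense of \cite[\S1]{L} and $q=d$, we recover the Cartier curves and the Chow group defined there.

\begin{remark}\label{rem:basic}
1. If an open set contains $\nu(S)$ but not $\nu(\eta)$, the closure of $\nu(\eta)$ in $X$ misses $X^*$, and the term of $\eta$ lies in $R^q(X,X^*)$. In particular, shrinking $\Omega$ does not change the class of $\Div(C,f)$.

2. Call a finite morphism \emph{simple} if its fiber over each $x\in X^*$ is empty or $\Spec k(x)$. By Nakayama's lemma it is then a closed immersion over a neighborhood of $X^*$. So $\Div(C,f)\in R^q(X,X^*)$ if $\nu$ is simple.

3. Let $W\subset X$ be closed, of codimension $>q$ and disjoint from $X^*$. Then $\CH^q(X,X^*)=\CH^q(X\setminus W,X^*)$, since taking closures matches both the generators and the relations.
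\end{remark}

Our general position arguments rest on the following form of prime avoidance.

\begin{lemma}\label{lem:avoid}
Let $X$ have an ample invertible sheaf. Fix an invertible sheaf $N$, an ideal sheaf $\sJ$, a finite set $F\subset X\setminus V(\sJ)$ and an integer $e$. The following holds for all $n\gg0$. Given proper subsets $B_x\subsetneq N(n)\otimes k(x)$, $x\in F$, each with at most $e$ elements, some global section of $\sJ N(n)$ has value outside $B_x$ for every $x\in F$.

In particular, any section of $N(n)$ can be made non-zero at all points of $F$ by adding a section of $\sJ N(n)$.
\end{lemma}

\begin{proof}
Number $F$ so that $x_i$ is not in the closure of $\{x_1,\dots,x_{i-1}\}$. Let $\sJ_i$ be the product of $\sJ$ with the ideal of that closure. Choose $X_s=\Spec A$ containing $x_i$, with $x_i$ given by the prime $\mathfrak p$. The values at $x_i$ of the sections of $\sJ_iN$ over $X_s$ form a non-zero $A/\mathfrak p$-submodule of the fiber. This submodule is infinite unless $A/\mathfrak p$ is a finite field, in which case it is the whole fiber.

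Choose sections with $\min(e+1,\#k(x_i))$ distinct values, and extend them to $X$ after multiplying by a common power of $s$. Multiply further by a section of $\sO(n')$ that is non-zero at $x_i$, which exists for all $n'\gg0$. We see that for all $n\gg0$ the global sections of $\sJ_iN(n)$ take at least that many values at $x_i$. Now choose sections $\sigma_i$ of $\sJ_iN(n)$ successively so that $(\sigma_1+\dots+\sigma_i)(x_i)\notin B_{x_i}$, and take their sum.
\end{proof}

We will also use that only finitely many points of a Noetherian scheme have a residue field of given finite cardinality $Q$, and that these points are closed. Indeed, in the quotient of a ring by all $a^Q-a$, every prime ideal is maximal.

\section{Another presentation of $\CH^q(X,X^*)$}\label{sec:pres}

Fix a pair $(X,X^*)$ and a positive integer $q>\dim X^*$.

\begin{theorem}\label{thm:rel}
The divisor of every relation lies in $R^q(X,X^*)$.
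\end{theorem}

We first show how to find simple divisors on a scheme finite over $X$. On such a scheme, $\sO(1)$ denotes the pull-back of $\sO_X(1)$.

\begin{lemma}\label{lem:simple}
Let $\rho:T\to X$ be finite. Suppose that $T^*=\rho^{-1}(X^*)$ has dimension $\le1$, and that the fibers over the non-closed points of $\rho(T^*)$ are \'etale. Let $\sJ\subset\sO_T$ be an ideal such that $S=V(\sJ)\cap T^*$ has dimension $\le0$. Let $F\subset T\setminus V(\sJ)$ and $G\subset X$ be finite sets, and let $u_1,u_2\in H^0(T,\sO(m))$.

Then there are a section $\mu$ of some $\sO_X(a)$ with no zero in $G$, and sections $b_j\equiv\mu u_j \bmod\sJ$ of $\sO_T(m+a)$, such that for $j=1,2$:
\begin{enumerate}
\item $b_j$ has no zero in $F$, and $\dim(V(b_j)\cap T^*)\le0$;
\item the fiber of $V(b_j)\setminus S$ over each $x\in X^*$ is empty or $\Spec k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ bound the number of points in a fiber of $\rho$, and let $\Sigma\subset X$ be the finite set of points with $\#k(x)\le e$. Enlarge $F$ to contain $\rho^{-1}(\Sigma)\setminus V(\sJ)$ and the non-closed points of $T^*$. Multiply both $u_j$ by a section of high degree on $X$ with no zero in $G$, and add sections of the corresponding twist of $\sJ$. By Lemma~\ref{lem:avoid}, we may thus assume that $u_j$ has no zero in $F$. Then $Z_j=(V(u_j)\cap T^*)\setminus S$ is a finite set of closed points.

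Let $\xi$ run over the non-closed points of $\rho(T^*)$. We claim that some twist of $\sJ$ has a section $v_j$ with no zero in $Z_j$, such that $v_j/u_j$ generates the $k(\xi)$-algebra of the fiber over each $\xi$. This condition does not depend on the trivialization of $\sO_X(1)$ at $\xi$.

To see this, work over an affine $X_s$ that contains $\rho(Z_j)$ and the $\xi$, and trivializes $\sO(1)$. The fields $k(\xi)$ are infinite, so the \'etale fibers have primitive elements. As no $\xi$ specializes to another, one function $y$ on $T_s$ is primitive for all of them. Choose $v\in\sJ(T_s)$ with no zero in $Z_j$. Consider $v+\lambda yu_j$, with $\lambda$ in the ideal of functions on $X_s$ that pull back into $\sJ$ and vanish on $\rho(Z_j)$. This ideal does not vanish at any $\xi$. Also $v/u_j+\lambda y$ is primitive over $\xi$ for all but finitely many values $\lambda(\xi)$. Lemma~\ref{lem:avoid} gives a suitable $\lambda$, and multiplying by a power of $s$ gives $v_j$.

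Let $\Delta$ be the set of $x\in\rho(T^*)$ such that, for some $j$, the pair $(u_j:v_j)$ does not define a closed immersion of the fiber into $\P^1_{k(x)}$. It is closed and contains no $\xi$, so it is finite. Put $F'=F\cup(\rho^{-1}(\Delta)\setminus S)$. The sections $u_j,v_j$ have no common zero in $F'$. Choose a section $\mu$ of positive degree on $X$ with no zero in $G\cup\rho(F')$. It has finitely many zeros on $\rho(T^*)$. We take
\[
b_j=\mu^nu_j+\lambda_jv_j,\qquad n\gg0,
\]
with $\lambda_j$ a section on $X$ of the appropriate degree.

For $x\in\rho(F')$, at most $e$ values of $\lambda_j(x)$ make $b_j$ vanish at a point of $F'$ over $x$. These are not all the possible values: either $\#k(x)>e$, or $x\in\Sigma$ and the value $0$ is allowed. By Lemma~\ref{lem:avoid} we can choose $\lambda_j$ so that $b_j$ has no zero in $F'$, and so that $\mu,\lambda_j$ have no common zero on $\rho(T^*)$. This gives (1), and it gives (2) over $\Delta$. Over any other point of $\rho(T^*)$, the fiber of $V(b_j)$ is the inverse image of a rational point of $\P^1$ under a closed immersion.
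\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $(C,f)$ be a relation. If $q=1$, then $\nu$ is finite and lci of codimension $0$ along $S$, hence flat there. After shrinking $\Omega$, the map $\nu$ is finite locally free and $f$ is a unit on $C$. The embedded relation $(\Omega,\Nm_{C/\Omega}f)$ then has the same divisor. Suppose now that $q\ge2$.

\smallskip\noindent
{\bf Step 1. A finite flat cover.} After replacing $\sO(1)$ by a power, choose $s\in H^0(X,\sO(1))$ such that $X_s=\Spec A\subset\Omega$ contains $\nu(S)$ and the generic points of $X^*$. Write $C_s=\Spec A[t_1,\dots,t_r]/I$. At each $y\in S$, the ideal $I$ is generated by a regular sequence of length $r+q-1$. Choose $h_1,\dots,h_r\in I$ that are linearly independent in each $I\otimes k(y)$, and monic polynomials $F_i\in I\cap A[t_i]$. Let $N$ be a large integer that is invertible at the generic points of $X^*$. For $\lambda\in(I\cap A)^2$ put
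\[
P_i=(1-\lambda)\big(h_i+t_i^{N-2\deg F_i}F_i^2\big)+\lambda(t_i^N-1).
\]
Then $P_i\equiv h_i\bmod I^2$, and $P_i$ is $t_i^N$ plus terms of smaller total degree. So $A[t]/(P_1,\dots,P_r)$ is free over $A$, on the monomials with all exponents $<N$. Its discriminant is a polynomial in $\lambda$, whose value at $\lambda=1$ is non-zero at the generic points of $X^*$. The non-closed ones among these points have infinite residue fields and lie outside $V(I\cap A)$. By Lemma~\ref{lem:avoid}, we can choose $\lambda$ so that the algebra is \'etale over them.

For $l\gg0$, the coefficients of $s^{lN}P_i(t/s^l)$ extend to sections on $X$, the leading term remaining $t_i^N$. These equations define a closed subscheme $X'$ of the total space of $\sO(l)^{\oplus r}$. The projection $\pi:X'\to X$ is finite, flat and lci. The set $\Xi$ of points of $X^*$ over which $\pi$ is not \'etale has dimension $\le q-2$.

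By Remark~\ref{rem:basic}(1), we may replace $C$ by the schematic closure of $C_s$ in $X'$; this does not change $S$. The ideal $\sI$ of $C$ in $X'$ is generated at each point of $S$ by a regular sequence of length $q-1$.

\smallskip\noindent
{\bf Step 2. Cutting down.} Choose successively sections $g_1,\dots,g_{q-2}$ of twists of $\sI$, linearly independent in each $\sI\otimes k(y)$, $y\in S$. Write $T_i=V(g_1,\dots,g_i)$, with $T_0=X'$. For $i\le q-2$, no associated point of $T_i$ lies on $C$. Indeed, $T_i$ has positive depth along $S$, and off $\pi^{-1}(X^*)$ it is, by induction, Cohen-Macaulay of pure codimension $i<q-1$. So, by adding a section of a twist of $\sI^2$, we may take $g_{i+1}$ to be non-zero at the associated points of $T_i$, and at the non-closed generic points of $T_i\cap\pi^{-1}(X^*)$ and of $T_i\cap\pi^{-1}(\Xi)$.

Put $T=T_{q-2}$. The map $\rho:T\to X$ is finite and lci of codimension $q-2$. We have $\dim T^*\le1$ and $\dim\rho^{-1}(\Xi)\le0$, so Lemma~\ref{lem:simple} applies to $\rho$. From now on $\sI$ is the ideal of $C$ in $T$; it is invertible along $S$.

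\smallskip\noindent
{\bf Step 3. Linkage.} Let $S'$ consist of $S$ and the generic points of $C$, and put $G=\rho(S')$. Apply Lemma~\ref{lem:simple} with $\sJ=\sI^2$ and $F$ the set of associated points of $T$. Take for $u_1$ a section of $\sI(m)$ generating it along $S$, and $u_2=s^m$. We obtain non-zero-divisors $a,a'$ of the same degree. The scheme $V(a)$ contains $C$ and agrees with it near $S$, while $a'$ has no zero in $S'$.

Next choose an affine $T_\sigma\supset S'$ with $C\cap T_\sigma\subset C_0$, and lift $f$ to a function $\tilde f$ on it. Apply the lemma with $\sJ=\sI$, with $u_1$ an extension of $\sigma^n\tilde f$, and with $u_2=\sigma^n$. For $F$ take those associated points of $T$, generic points of $V(aa')$ and points of $V(aa')\cap T^*$ that are not on $C$. We obtain non-zero-divisors $b,b'$ with no zero in $S'$, such that $b/b'=f$ on $C$ near $S'$.

The intersection $V(aa')\cap V(bb')$ misses $T^*$, and has pure codimension two in the Cohen-Macaulay scheme $T\setminus T^*$. Hence
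\[
\Div(V(a),b/b')-\Div(V(a'),b/b')=\Div(V(b),a/a')-\Div(V(b'),a/a'),
\]
both sides being $\rho_*([V(a,b)]-[V(a,b')]-[V(a',b)]+[V(a',b')])$. The schemes $V(a')$, $V(b)$ and $V(b')$ miss $S$, so they are simple over $X$. Therefore $\Div(V(a),b/b')$ lies in $R^q(X,X^*)$. Over a small neighborhood of $X^*$ we have $V(a)=C\amalg C'$, and $C'$ is simple too. By Remark~\ref{rem:basic}, $\Div(C,f)\in R^q(X,X^*)$.
\end{proof}

\begin{corollary}\label{cor:push}
Let $\pi:P\to X$ be projective and lci of relative dimension $n\in\Z$. Put $P^*=\pi^{-1}(X^*)$, and suppose that $q+n>\dim P^*$. Then push-forward of cycles induces
\[
\pi_*:\CH^{q+n}(P,P^*)\to\CH^q(X,X^*).
\]
\end{corollary}

\begin{proof}
The scheme $P\setminus P^*$ is Cohen-Macaulay. For a point $y$ of it, the local factorization of $\pi$ gives
\[
\dim\sO_{P,y}+\operatorname{trdeg}(k(y)/k(\pi(y)))=\dim\sO_{X,\pi(y)}+n.
\]
So $\pi_*$ maps $Z^{q+n}(P,P^*)$ to $Z^q(X,X^*)$. Let $(C,f)$ be an embedded relation with $C$ closed in $P$. The proper map $C\to X$ has finite fibers over $X^*$. It is therefore finite over a neighborhood $\Omega$ of $X^*$, where it defines a relation. The divisor of this relation is the contribution to $\pi_*\Div(C,f)$ of the components of $C$ that meet $\pi^{-1}(\Omega)$, and Theorem~\ref{thm:rel} applies to it. Each remaining component contributes zero, or the divisor of a function on an integral closed subscheme that misses $X^*$.
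\end{proof}

\section{The Chern class map}

Let $(X,X^*)$ be a pair and let $q>\dim X^*$, $q\ge0$. Call a finite family $(s_i)$ of sections of invertible sheaves \emph{general} if, for each set $I$ of indices, every $s_j$ with $j\notin I$ is a non-zero-divisor on $V(s_I)$, and
\[
\dim(V(s_I)\cap X^*)<q-\#I.
\]
Given finitely many general families and an invertible sheaf $N$, for all $n\gg0$ there is a section of $N(n)$ that can be added to each family. Indeed, regular sequences in a local ring may be permuted, so it suffices to avoid the associated points of the $V(s_I)$ and the generic points of the $V(s_I)\cap X^*$.

\begin{lemma}
There is a homomorphism $\langle-\rangle:\Sym^q\Pic(X)\to\CH^q(X,X^*)$ such that $\langle N_1\cdots N_q\rangle=[V(s_1,\dots,s_q)]$ for every general family of sections $s_i$ of $N_i$.
\end{lemma}

\begin{proof}
Given arbitrary $N_i$, write $N_i\cong N_i^+\otimes(N_i^-)^{-1}$ so that the $N_i^\pm$ have a general family of sections $s_i^\pm$. Put
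\[
\langle N_1\cdots N_q\rangle=\sum_{\epsilon\in\{\pm\}^q}\epsilon_1\cdots\epsilon_q\,[V(s_1^{\epsilon_1},\dots,s_q^{\epsilon_q})].
\]
Given two choices, there is a third, $(t_i^\pm)$, whose union with either one is general. Replace the $s_i^\pm$ by the $t_i^\pm$ one index at a time. Each step changes the cycle by a signed sum of divisors of embedded relations $(C,s_i^+t_i^-/s_i^-t_i^+)$, with $C$ cut out by $q-1$ of the other sections. So the class is well defined, and it is symmetric. Replacing two members of a general family by their product gives a general family, and $[V(ss',s_I)]=[V(s,s_I)]+[V(s',s_I)]$. This proves multilinearity.
\end{proof}

From now on $q\ge1$. A scheme over $X$ is always equipped with the inverse image of $X^*$. Treating the connected components of $X$ separately, we assume that vector bundles have constant rank.

\begin{lemma}\label{lem:formulas}
1. Let $i:D\to X$ be an effective Cartier divisor with $\dim(D\cap X^*)<q-1$. Then $\langle\sO(D)\cdot\theta\rangle=i_*\langle\theta|_D\rangle$ for $\theta\in\Sym^{q-1}\Pic(X)$.

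2. Let $\pi:P=\P(E)\to X$ be the bundle of rank one quotients of a vector bundle $E$ of rank $n+1$, and let $\xi\in\Pic(P)$ be the universal quotient. Let $\theta\in\Sym^{q+j}\Pic(X)$ with $0\le j\le n$. Then $\pi_*\langle\xi^{n-j}\theta\rangle$ is $\langle\theta\rangle$ if $j=0$, and is $0$ otherwise.

3. If $E$ has a filtration with invertible quotients $x_1,\dots,x_{n+1}$, then
$\langle\theta\prod_i(\xi-x_i)\rangle=0$ for all $\theta\in\Sym^{q-1}\Pic(P)$.
\end{lemma}

\begin{proof}
For (1), extend the canonical section of $\sO(D)$ to a general family; the added sections restrict to a general family on $D$.

For (2), we may suppose that $\theta$ is a monomial. Pull back a general family for $\theta$, and complete it on $P$. The resulting cycle is a signed sum of cycles representing $\xi^{n-j}\cap[\pi^{-1}(Z)]$ on $\pi^{-1}(Z)$, where $Z=V(s_I)$ has pure codimension $q+j$ and misses $X^*$. The push-forward of such a cycle has codimension $q$ and is supported on $Z$. It vanishes if $j>0$. If $j=0$ it is $[Z]$, since $\xi^n$ has degree one on each fiber.

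For (3), let $E_i$ be the step of rank $i$ in the filtration. Then $\P(E/E_i)$ is a divisor of class $\xi-x_i$ in $\P(E/E_{i-1})$. Applying (1) $n$ times brings us to $\P(E/E_n)$, on which $\xi=x_{n+1}$.
\end{proof}

A \emph{tower} $p:F\to X$ is a composite of projective bundles. Suppose its stages have relative dimensions $n_i$ and universal quotients $\xi_i$. Put $\theta_F=\prod\xi_i^{n_i}$. Define
\[
\textstyle\int_F:\Sym^*\Pic(F)\to\CH^q(X,X^*)
\]
to be $p_*\langle-\rangle$ in degree $q+\sum n_i$, and zero in the other degrees. It extends to formal power series. By Lemma~\ref{lem:formulas}(2), for a further tower $F'\to F$ we have
\begin{equation}\label{eq:tower}
\textstyle\int_{F'}\theta_{F'}\,\theta=\int_F\theta_F\,\theta,\qquad\theta\in\Sym^*\Pic(F).
\end{equation}

\begin{theorem}\label{thm:chern}
For $\alpha\in K_0(X)$, choose a tower $F$ on which $\alpha=\sum a_i[x_i]$, with $a_i\in\Z$ and $x_i\in\Pic(F)$. Then
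\[
c_q(\alpha):=\textstyle\int_F\theta_F\prod_i(1+x_i)^{a_i}\in\CH^q(X,X^*)
\]
does not depend on the choices, and $c_q(0)=0$.
\end{theorem}

\begin{proof}
Such towers exist, since flag bundles are towers. Call $\theta\in\Sym^*\Pic(F)$ \emph{null} if $\int_{F'}\theta\theta'=0$ for every tower $F'\to F$ and every $\theta'\in\Sym^*\Pic(F')$. The null elements form a homogeneous ideal.

Let $E$ be a bundle on $F$ that has a filtration with invertible quotients $y_1,\dots,y_r$. In the remainder of $\xi^{r-1+j}$ modulo $\prod(\xi-y_i)$, the coefficient of $\xi^{r-1}$ is the complete symmetric polynomial $h_j(y)$. So Lemma~\ref{lem:formulas}(2) and (3) give
\[
\textstyle\int_{F'}h_j(y)\,\theta'=\int_{\P(E|_{F'})}\xi^{r-1+j}\,\theta'.
\]
The right side does not involve the filtration. Hence, modulo null elements, the $h_j(y)$ depend only on $E$, and so does $c(E)=\prod(1+y_i)$. In particular, $c$ is multiplicative modulo null elements in exact sequences whose outer terms have such filtrations.

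The equality of two expressions for $\alpha$ in $K_0(F)$ follows from finitely many exact sequences of vector bundles. Pass to a tower over $F$ on which all these bundles have filtrations with invertible quotients. There the two products $\prod(1+x_i)^{a_i}$ agree modulo null elements, so by \eqref{eq:tower} they give the same class. Two towers $F_1,F_2$ are compared on $F_1\times_XF_2$, again by \eqref{eq:tower}. The last assertion is clear.
\end{proof}

By construction, $c_q$ commutes with restriction to an open neighborhood of $X^*$, and lifts the usual Chern class in the Chow group of $X\setminus X^*$.

\begin{lemma}\label{lem:additive}
Let $(M,M^*)$ be a pair with $\dim M^*\le q$, and let $\beta\in K_0(M)$. There is a homomorphism $\Pic(M)\to\CH^{q+1}(M,M^*)$ that sends $\sO(D)$ to $i_*c_q(\beta|_D)$, for every effective Cartier divisor $i:D\to M$ with $\dim(D\cap M^*)<q$.
\end{lemma}

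\begin{proof}
Write $\beta=\sum a_i[x_i]$ on a tower $F\to M$. Send $N$ to $\int_FN\,\theta_F\prod(1+x_i)^{a_i}$, formed with $q+1$ in place of $q$. Now apply Lemma~\ref{lem:formulas}(1) to $F\times_MD\subset F$.
\end{proof}

\section{Riemann-Roch theorem}

In this section $(X,X^*)$ and $q$ are as in Theorem~\ref{thm:A}. A coherent sheaf that has finite projective dimension along $X^*$ is perfect on $X$, and so has a class in $K_0(X)$.

\begin{proposition}[cf. {\cite[Proposition 2.1]{LW}}]\label{prop:cl}
The map $Z\mapsto[\sO_Z]$ induces a surjection $\cl^q:\CH^q(X,X^*)\to\gr^qK_0(X)$.
\end{proposition}

\begin{proof}
Let $(C,f)$ be an embedded relation with $C$ closed in $X$. Extend the graph of $f$ over $C_0$ to a coherent subsheaf $\sG\subset\sO_C\oplus\sO_C$. The projections $p_1,p_2:\sG\to\sO_C$ are isomorphisms over $C_0$. Both $\sO_C$ and $\sG$ are perfect on $X$, and
\[
[\operatorname{coker}p_1]-[\ker p_1]=[\sO_C]-[\sG]=[\operatorname{coker}p_2]-[\ker p_2].
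\]
The kernels and cokernels are supported on $C\setminus C_0$, which has codimension $\ge q$ and misses $X^*$. By d\'evissage, their classes in $\gr^qK_0(X)$ are those of their cycles of codimension $q$.

Let $x\in C\setminus C_0$ have codimension $q$ in $X$, and let $\chi$ denote the length of the cokernel at $x$ minus that of the kernel. We can write $f=a/b$ with $a,b\in\sO_{C,x}$ outside the minimal primes and $bp_2=ap_1$. By \cite[Appendix A.2]{Fu}, $\chi(p_2)-\chi(p_1)=\chi(a)-\chi(b)$ is the coefficient of $x$ in $\Div(C,f)$. So this cycle maps to zero. Surjectivity holds by the definition of $F^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Remark~\ref{rem:basic}(3), $c_q(\alpha+\alpha')=c_q(\alpha)$ for $\alpha'\in F^{q+1}K_0(X)$. In view of Proposition~\ref{prop:cl}, all the assertions will follow from the identity
\begin{equation}\label{eq:RR}
c_q\Big(\alpha+\sum n_i[\sO_{Z_i}]\Big)=c_q(\alpha)+(-1)^{q-1}(q-1)!\sum n_i[Z_i]
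\end{equation}
for $\alpha\in K_0(X)$ and $\sum n_iZ_i\in Z^q(X,X^*)$.

By the same remark, we may remove a nowhere dense closed subset of $Z=\bigcup Z_i$. So we may assume that the $Z_i$ are disjoint and regularly embedded with trivial normal bundles, and that each $\alpha|_{Z_i}$ is a multiple of $1$.

Let $M$ be the blow-up of $X\times\P^1$ along $Z\times\infty$. The projection $\pi:M\to X$ is projective and lci of relative dimension one, and $M^*=X^*\times\P^1$. The fiber of $M$ over $0$ is $X$. The fiber over $\infty$ is the sum of the Cartier divisors $\tilde X=\mathrm{Bl}_ZX$ and $E_i=Z_i\times\P^q$. The strict transform of $Z_i\times\P^1$ is regularly embedded and misses $\tilde X$. It meets $X$ and $E_i$ transversally, in $Z_i$ and $Z_i\times\{\mathrm{pt}\}$ respectively \cite[\S5.1]{Fu}.

Put $\beta=\pi^*\alpha+\sum n_i[\sO_{Z_i\times\P^1}]\in K_0(M)$. Lemma~\ref{lem:additive} and Corollary~\ref{cor:push} give
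\begin{equation}\label{eq:def}
c_q\Big(\alpha+\sum n_i[\sO_{Z_i}]\Big)=\pi_*c_q(\alpha|_{\tilde X})+\sum\pi_*c_q(\beta|_{E_i}).
\end{equation}
Up to a multiple of $1$, we have $\beta|_{E_i}=n_i(1-[\sO_{\P^q}(-1)])^q$. With $h$ the hyperplane class, taking logarithms shows that
\[
\prod_{j=0}^q(1-jh)^{(-1)^j\binom qj}=1+(-1)^{q-1}(q-1)!\,h^q+\cdots.
\]
Thus $\pi_*c_q(\beta|_{E_i})=(-1)^{q-1}(q-1)!\,n_i[Z_i]$. Subtracting from \eqref{eq:def} the same identity with all $n_i=0$ gives \eqref{eq:RR}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Since $F^{d+1}K_0(X)=0$, the bound on the kernel follows from Theorem~\ref{thm:A}. Let $x\in X^*$ be a regular point of $X$ of codimension $d$. Choose successively sections $s_i,s_i'$ of $\sO(n_i)$, $1\le i\le d$, as follows. The $s_i'$ form a general family on $X$. The $s_i$ form a regular system of parameters at $x$, and a general family on $X\setminus\{x\}$; this is possible by Lemma~\ref{lem:avoid} with $\sJ=\mathfrak m_x^2$. Then $V(s_1,\dots,s_d)=x\amalg Z$ with $Z\cap X^*=\emptyset$. The two Koszul complexes have the same terms, so
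\[
[k(x)]=[\sO_{V(s_1',\dots,s_d')}]-[\sO_Z]\in F^dK_0(X).\qedhere
\]
\end{proof}

\begin{ex}\label{ex:nonproj}
The following variant of \cite[Exercise II.7.13]{Ha} shows that the Corollary fails without an ample invertible sheaf. Here $K_0$ is formed with perfect complexes. Over an algebraically closed field, let $X_1$ be the first Hirzebruch surface and let $X_2=\P^1\times\P^1$, both ruled over $\P^1$. Choose two disjoint sections in each, and glue them in pairs over $\P^1$. We get a complete surface $X$ with singular locus $X^*=Y\amalg Y'$, where $Y'$ is the negative section of $X_1$.

A Cartier curve has the same degree on $Y$ and on $Y'$, because these are linearly equivalent on $X_2$. On $X_1$ they differ by a fiber, so the part of the curve on $X_1$ is a union of fibers. Hence projecting the part of a $0$-cycle that lies on $X_1$ defines a homomorphism from $\CH^2(X,X^*)$ to the free group $Z_0(\P^1)$.

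Let $C_1\subset X_1$ be a section that misses $Y'$ and meets $Y$ transversally at one point. Let $C_2\subset X_2$ be the fiber through that point. Then $C=(C_1\cup C_2)\setminus Y'$ is a Cartier divisor on $X\setminus Y'$. For distinct points $x_1,x_2\in C_1\setminus Y$, there is a rational function on $C$ with divisor $x_1-x_2$ that equals $1$ on $C\cap C_2$. So $[k(x_1)]-[k(x_2)]=\partial(1)=0$ in $K_0(C\on C_1)$. This class therefore vanishes in $K_0(X\setminus Y'\on C_1)=K_0(X\on C_1)$. Thus $x_1-x_2$ is an element of infinite order in the kernel of $\cl^2$.
\end{ex}

\section{Optimality of the exponent}

Theorem~\ref{thm:B} is trivial for $d\le2$. Let $d\ge3$, and put $e=d-1$ and $n=e!$. Until the last paragraph, $k$ is algebraically closed.

The idea is to join two rationally equivalent copies of an $e$-dimensional scheme by a cylinder. A class in $K_0$, multiplied by an $n$th root of unity, gives a relation between points of the cylinder. The rational equivalence gives an invariant that detects the corresponding $0$-cycle. To cover all characteristics, we use the universal root of unity in $k[t]/(t^n-1)$ and spread the construction over the $t$-line.

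\subsection{Line bundles with the same intersection numbers}
The next lemma is a computation in the homology of $BU$; the factor $(e-1)!$ in its proof is the one in Bott's divisibility theorem. We write $\sO_r(1)$ for the hyperplane bundle from the $r$th factor of a product of projective spaces.

\begin{lemma}\label{lem:numbers}
There exist a finite disjoint union $V=\coprod V_i$ of $e$-dimensional products of projective spaces, line bundles $L_j,L_j'$ $(1\le j\le m)$ and an ample line bundle $A$ on $V$, and integers $w_i$ with sum $1$, such that:
\begin{enumerate}
\item $\deg P(A,L_1,\dots,L_m)=\deg P(A,L_1',\dots,L_m')$ for every integral form $P$ of degree $e$, evaluated on first Chern classes;
\item $w_i=0$ unless $V_i=(\P^1)^e$, and in the group ring $\Z[\Pic(V_i)]$ we have
\[
\sum_j([L_j]-[L_j'])\equiv w_i\prod_{r=1}^e([\sO_r(1)]-1)\pmod n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
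Fix $m=n+e$, so that $m\ge 2^{e-1}$. Let $\mathcal H$ be the dual of the group of forms of degree $e$ in $\Z[x_1,\dots,x_m]$. An $m$-tuple $L$ on $V$ defines $[V,L]\in\mathcal H$ by $P\mapsto\deg P(L)$. As $(V,L,L',w)$ runs over all data satisfying (2), the elements $([V,L]-[V,L'],\sum w_i)$ form a subgroup $G\subset\mathcal H\oplus\Z$. Sums are given by disjoint union, and negatives by exchanging $L$ with $L'$ and changing the sign of $w$. We claim that $(0,1)\in G$.

The basis of $\mathcal H$ dual to the monomials is given by $V=\prod_j\P^{i_j}$ and $L_j=\sO_j(1)$. Taking for $L'$ a permutation of $L$, we see that $G$ contains the kernel of the map from $\mathcal H$ to its coinvariants under the symmetric group. So we may work in these coinvariants. They form the part of degree $e$ of $\Z[b_1,b_2,\dots]$, where $\deg b_i=i$, and
\[
[V,L]=\deg\prod_jb(c_1(L_j)),\qquad b(x)=1+b_1x+b_2x^2+\cdots.
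\]

Write $b(x)^n=1+\sum\gamma_ix^i$, and let $I=(\gamma_1,\gamma_2,\dots)$. Take $V=\P^i\times\prod_j\P^{i_j}$ with $i\ge1$. Let $L$ consist of $n$ copies of the first hyperplane bundle, one copy of each of the others, and trivial bundles. Obtain $L'$ by making the first $n$ entries trivial. Then (2) holds with $w=0$, and $[V,L]-[V,L']=\gamma_i\prod b_{i_j}$. So $G$ contains $I_e\oplus0$.

Write $\log b(x)=\sum p_ix^i/i$; the $p_i$ lie in $\Z[b]$, being the coefficients of $xb'/b$. On $V=(\P^1)^e$, expand $\prod([\sO_r(1)]-1)$. Let $L$ list the terms with sign $+$ and $L'$ those with sign $-$, padded by trivial bundles. Then (2) holds with $w=1$. The class $\sum_j(c_1(L_j)^i-c_1(L_j')^i)$ vanishes for $i<e$, and has degree $e!$ for $i=e$. Hence $[V,L]-[V,L']=(e-1)!\,p_e$.

For the claim it remains to show that $(e-1)!\,p_e\in I$. Put $q_i=(n/i)p_i\in\Z[b]$ for $i\le e$. Then $b(x)^n\equiv\prod_{i\le e}\exp(q_ix^i)\bmod x^{e+1}$. If $ir\le e$, then $i\cdot r!$ divides $i\cdot2i\cdots ri$, which divides $n$. So $q_i^r/r!\in q_i\Z[b]$ for $1\le r\le e/i$. It follows that $\gamma_j\equiv q_j\bmod(q_1,\dots,q_{j-1})$ for $j\le e$. By induction $q_e=(e-1)!\,p_e$ lies in $I$, which proves the claim.

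Take a datum giving $(0,1)$, and an ample $A$ on it. For $a=1,\dots,e+1$, take $\binom{e+1}{a}$ copies of the datum if $a$ is odd, and of its negative if $a$ is even, polarized by $A^{\otimes a}$. The sum $\sum_{a\ge1}(-1)^{a-1}\binom{e+1}{a}a^j$ is $1$ for $j=0$, and is $0$ for $1\le j\le e$. So the disjoint union of these copies has the required properties.
\end{proof}

Replace $A$ by a high power. The tuples $(A,(A\otimes L_j^{\pm1})_j)$ and $(A,(A\otimes L_j'^{\,\pm1})_j)$ then define closed immersions
\[
\phi,\phi':V\to M=(\P^N)^{2m+1},
\]
which for large $N$ we may take to have disjoint images. By (1) the images have the same multidegrees, so they are rationally equivalent. Both maps pull $\sO(1,\dots,1)$ back to $A^{\otimes(2m+1)}$. There are $N_j\in\Pic(M)$ with $\phi^*N_j\cong L_j$ and $\phi'^*N_j\cong L_j'$.

\subsection{A relation in $K_0$}
Let $\P^1_s$ be the projective line with coordinate $s$, and write $W(0)$ for the fiber at $s=0$ of a scheme $W$ over it. For $Q=\prod_r\P^{i_r}$ with all $i_r>0$, blow up each $\P^{i_r}\times\P^1_s$ at one point over $s=0$. Let $\tilde Q$ be the fiber product of these blow-ups over $\P^1_s$. It is integral, projective and flat over $\P^1_s$, and $\tilde Q(0)$ is reduced.

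The exceptional divisors pull back to Cartier divisors $D_r\subset\tilde Q(0)$. Their intersection is a component of $\tilde Q(0)$, which we identify with $Q$. For $L=\sO(a_1,a_2,\dots)$ on $Q$ put $\tilde L=-\sum a_rD_r$, so that $\sO(\tilde L)|_Q\cong L$. If $L$ is ample, it extends to an ample bundle on $\tilde Q$: twist $\sO(\tilde L)$ by the pull-back of a sufficiently ample bundle on $Q\times\P^1_s$.

This defines $\tilde M$ and $\tilde V=\coprod\tilde V_i$. Let $T_1,T_2,T_3$ be projective lines, each with a coordinate $\tau$. Form a scheme $Y$ from $\tilde M$ and the three schemes $\tilde V\times T_j$ by identifying the following closed subschemes over $s=0$ \cite{Fe}:
\begin{itemize}
\item $\phi(V)\subset M$ with $V\times0\subset\tilde V\times T_1$;
\item $\tilde V(0)\times\infty\subset\tilde V\times T_j$ with $\tilde V(0)\times0\subset\tilde V\times T_{j+1}$, for $j=1,2$;
\item $V\times\infty\subset\tilde V\times T_3$ with $\phi'(V)\subset M$.
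\end{itemize}
Since $\sO_Y$ embeds in the product of the structure sheaves of the pieces, $Y$ is flat over $\P^1_s$. Take an ample extension of $\sO(1,\dots,1)$ to $\tilde M$, and on each $\tilde V\times T_j$ the exterior product of a fixed ample extension of $A^{\otimes(2m+1)}$ with $\sO(1)$. These bundles patch, so $Y$ is projective.

Let $B$ be the projective line with coordinate $t$, mapped to $\P^1_s$ by $s=t^n-1$. Put $\Lambda=k[t]/(t^n-1)$ and $E=\Spec\Lambda\subset B$. Let $\sY,\sM,\sV$ be the base changes of $Y,\tilde M,\tilde V$ to $B$. For any flat $B$-scheme, $\Phi$ denotes the Cartier divisor that is the inverse image of $E$.

We now define some sections of $\sY\to B$. In the blow-up of $\P^1\times\P^1_s$, let $S^+$ be the strict transform of the constant section through the center, and let $S^-$ be another constant section. If $w_i\ne0$ and $\epsilon\in\{\pm\}^e$, the product of the $S^{\epsilon_r}$ gives a section $S_i^\epsilon:B\to\sV$. It meets $V_i\times E$ only for $\epsilon=(+,\dots,+)$. Let $\sigma_a$ run over the sections
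\[
(S_i^\epsilon,\tau=t),\quad(S_i^\epsilon,\tau=1):\ B\to\sV\times T_2\subset\sY,
\]
with coefficients $\kappa_a=w_i\epsilon_1\cdots\epsilon_e$ and $\kappa_a=-w_i\epsilon_1\cdots\epsilon_e$, respectively. As $t$ is a unit on $E$, these sections avoid the glued subschemes, and they lie in the smooth locus of $\sY\to B$.

\begin{lemma}\label{lem:Krel}
There are line bundles $H_a$ on $B$ with $\sum_a\kappa_a[\sigma_{a*}H_a]=0$ in $K_0(\sY)$.
\end{lemma}

\begin{proof}
Let $W$ be flat over $B$, and let $D$ be a Cartier divisor supported on $\Phi$. For $l\gg0$ put
\[
\ell(D)=[\sO(D)/\sO(-l\Phi)]-[\sO/\sO(-l\Phi)]\in K_0(W\on\Phi).
\]
This class is independent of $l$ and commutes with flat pull-back. It maps to $[\sO(D)]-1$ in $K_0(W)$, and satisfies $\ell(D+D')=\ell(D)+[\sO(D)]\,\ell(D')$. Since $t$ is a unit near $\Phi$, the product $\ell(D)\cdot t$ is defined in $K_1(W\on\Phi)$, and hence in $K_1(W)$.

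On $\sV$, extend $[L]\mapsto\ell(\tilde L)$ linearly to the group rings $\Z[\Pic(V_i)]$. By the formula for $\ell(D+D')$, its values lie in the $K_0(\sV)$-span of the $[\sO_{D_r}]$. As $t^n=1$ on $D_r$, their products with $t$ are killed by $n$. Put $u_1=\sum_j\ell(\tilde L_j)\cdot t$ and $u_3=\sum_j\ell(\tilde L_j')\cdot t$. Lemma~\ref{lem:numbers}(2) gives $u_1-u_3=\omega\cdot t$, for a class $\omega\in K_0(\sV\on\Phi)$ whose image in $K_0(\sV)$ is
\[
\bar\omega=\sum_iw_i\prod_{r=1}^e([\sO(-D_r)]-1).
\]
Here the $i$th term lives on the part of $\sV$ over $\tilde V_i$.

Let $\sC_j=\sV\times T_j$ and $\sC=\sC_1\cup\sC_2\cup\sC_3$. The bundles $\sO(\tilde N_j)$ on $\sM$, $\sO(\tilde L_j)$ on $\sC_1$ and $\sO(\tilde L_j')$ on $\sC_3$ patch to a line bundle on $\sY\setminus\sC_2$. It is trivialized off $\Phi$, where the pieces are disjoint. So it comes from a Cartier divisor $\Delta_j$ supported on $\Phi$. Put $u=\sum_j\ell(\Delta_j)\cdot t\in K_1(\sY\setminus\sC_2)$.

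The schemes $\sY$ and $\sC$ agree near $\sC_2$, so we may compute $\partial u$ in $K_0(\sC\on\sC_2)$. Now $\sC\setminus\sC_2$ is the disjoint union of open subsets of $\sC_1$ and $\sC_3$, and $(u_3,u_3)$ extends to $\sC$. Therefore
\[
\partial u=\partial(u_1,u_3)=\partial(u_1-u_3,0)=\partial(\omega\cdot t,0).
\]
We have $\sC=\sV\times_B\sT$, where $\sT$ is the union of the three $T_j\times B$, glued over $E$. Over $B\setminus\{0,\infty\}$, consider the function on $\sT$ equal to $t$, $(\tau-t)/(\tau-1)$ and $1$ on the three pieces. It shows that the unit $(t,1)$ on $\sT\setminus(T_2\times B)$ has boundary $[\sO_{\tau=t}]-[\sO_{\tau=1}]$. Multiplying by $\omega$, which is supported over $E$, we obtain
\[
\partial u=\bar\omega\cdot([\sO_{\tau=t}]-[\sO_{\tau=1}]).
\]
So the right side vanishes in $K_0(\sY)$.

Finally, in the blow-up of $\P^1\times\P^1_s$ with exceptional divisor $D$, we have $\sO(-D)\cong\sO(S^+-S^-)$. Hence $[\sO(-D)]-1$ is the class of a line bundle on $S^+$ minus $[\sO_{S^-}]$. Expanding $\bar\omega$ accordingly proves the lemma.
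\end{proof}

\subsection{The scheme $X$}

\begin{lemma}\label{lem:Gamma}
There is a $d$-cycle $\Gamma=\sum m_\gamma\Gamma_\gamma$ on $Y$, with no component in $Y(0)$, such that:
\begin{enumerate}
\item $\sum m_\gamma[\Gamma_\gamma(0)]=0$ as a cycle;
\item the part of $\Gamma$ on $\tilde V\times T_2$ is the divisor of a rational function $F$, which is a unit along the images of the $\sigma_a(E)$ and satisfies $\prod_a(F\circ\sigma_a)^{\kappa_a}|_E=t$;
\item where $\Gamma$ meets the images of the $\sigma_a$, it has multiplicity $\pm1$ and its support is smooth over $\P^1_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi'(V)-\phi(V)=\sum\Div f_W$, for rational functions $f_W$ on $d$-dimensional subvarieties $W\subset M$. Add to this list the varieties $W=V_i\times T_j$, with $f_W=\tau$. Then $\sum\Div f_W=0$ on $Y$.

Each $W$ is a component of multiplicity one of $\tilde W(0)$, for some $(d+1)$-dimensional subvariety $\tilde W\subset Y$ that dominates $\P^1_s$. For $V_i\times T_j$ take $\tilde V_i\times T_j$. For $W\subset M$, note that the standard charts of the blow-ups give an open subset $M^\circ\times\A^1_s$ of $\tilde M$, where $M^\circ\subset M$ is a product of complements of hyperplanes. We choose the identification of $M$ with a component of $\tilde M(0)$ so that $M^\circ$ meets each $W$. Then we take the closure of $(W\cap M^\circ)\times\A^1_s$.

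Choose $F_W\in k(\tilde W)^\times$ that is a unit at the generic points of $\tilde W(0)$, and restricts to $f_W$ on $W$ and to $1$ on the other components. Put $\Gamma=\sum\Div F_W$. By the commutativity of intersections of Cartier divisors \cite[Theorem 2.4]{Fu}, the cycle $\Div F_W$ cuts out $\Div f_W$ on $s=0$. This gives (1).

Let $F$ be given by the $F_W$ for $W=V_i\times T_2$. The images of the $\sigma_a(E)$ are smooth points of $\tilde W(0)$ at which the prescribed restriction of $F_W$ is a unit. So that restriction is a quotient of two sections of a high power of an ample bundle on $\tilde W(0)$, non-zero at these points and at the generic points. We take $F_W=h/h'$, where $h,h'$ are general lifts of the two sections to $\tilde W$. Then $F\circ\sigma_a$ restricts on $E$ to $t$ for $\sigma_a=(S_i^{+\cdots+},\tau=t)$, and to $1$ for all other $a$. As $\sum w_i=1$, this gives (2).

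In high degree, the sections that vanish on $\tilde W(0)$ generate the $1$-jets at all points off $\tilde W(0)$. Consider such a point on the image of some $\sigma_a$. The condition that $h$ and $h'$ both vanish there has codimension $2$. The condition that one of them vanishes together with its differential along the fiber has codimension $d+1$. These points form a one-dimensional set, so general lifts satisfy (3).
\end{proof}

Let $\Gamma_B$ be the flat pull-back of $\Gamma$ to $\sY$, and let $X$ be its support with the reduced structure. Then $X$ is projective of pure dimension $d$. By (1), every component of a fiber $\Gamma_\gamma(0)$ lies on at least two components of $\Gamma$. Hence $X\cap\Phi\subset X_\sing$.

For $x\in X\setminus X_\sing$, let $m(x)$ be the multiplicity in $\Gamma_B$ of the component through $x$. Let $\Pic(B,E)$ be the group of divisors on $B\setminus E$, modulo the divisors of rational functions that are regular along $E$ and restrict to $1\in\Lambda$.

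\begin{lemma}\label{lem:invariant}
The rule $x\mapsto m(x)[t(x)]$ defines a homomorphism
\[
\psi:\CH^d(X,X_\sing)\to\Pic(B,E).
\]
\end{lemma}

\begin{proof}
Let $(C,g)$ be an embedded relation with $C$ closed in $X$. Its divisor is sent to $\Div G$, where
\[
G=\prod_\eta\Nm_{k(\eta)/k(t)}(g(\eta))^{m_\eta m(\eta)}
\]
and $\eta$ runs over the generic points of $C$ that dominate $B$. We must show that $G$ is regular along $E$ and restricts to $1$.

Choose an affine open $U\subset\sY$ containing the finite set $C\cap\Phi$. Shrinking $U$, we find functions $x_1,\dots,x_e$ on $U$ that cut out $C\cap U$ in $X\cap U$, and we lift $g$ to a unit on $U$. Let $R$ be the semi-local ring of $B$ at $E$. Since $C$ is proper, $C_R$ is contained in $U_R$ and is finite over $R$.

Let $\sF$ be a coherent sheaf on $Y$ supported on $\Gamma$. Let $K(\sF)$ be the Koszul complex of $x_1,\dots,x_e$ on the module of sections over $U_R$ of the pull-back of $\sF$. Its homology is finite over $R$, and $g$ acts on it by an automorphism. We use determinants of automorphisms of perfect complexes. They commute with base change, and are multiplicative in short exact sequences of complexes \cite{KM}.

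The complex $K(\sO_{\Gamma_\gamma})$ has $R$-flat terms, so it is perfect over $R$. Let $G_\gamma\in R^\times$ be the determinant of $g$ on it. At a point $\eta$ as above, $\sO_{X,\eta}$ is regular and $x_1,\dots,x_e$ is a system of parameters. So the Euler characteristic of the complex at $\eta$ is $m_\eta$ times the multiplicity of $\Gamma_\gamma\times_{\P^1_s}B$ along the component of $X$ through $\eta$. Computing determinants over $k(t)$, we find that $G=\prod G_\gamma^{m_\gamma}\in R^\times$.

If $s\sF=0$, then $K(\sF)$ has $\Lambda$-flat terms and is perfect over $\Lambda$. Let $\delta(\sF)\in\Lambda^\times$ be the determinant of $g$ on it. Then $\delta$ is multiplicative in short exact sequences, and $G_\gamma|_E=\delta(\sO_{\Gamma_\gamma(0)})$.

Suppose that the support of $\sF$ has dimension $<e$. After a general $k$-linear change of the $x_i$, the functions $x_1,\dots,x_{e-1}$ have only finitely many common zeros on the support of the pull-back of $\sF$ to $U$. Their Koszul complex is then perfect over $\Lambda$, and $K(\sF)$ is the cone of $x_e$ acting on it. Thus $\delta(\sF)=1$. By d\'evissage, $\delta(\sF)$ depends in general only on the $e$-cycle of $\sF$. Lemma~\ref{lem:Gamma}(1) now gives $G|_E=1$.
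\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:Gamma}(2) and (3), each $X\cap\sigma_a(B)$ is finite. Near it, $X$ is a smooth Cartier divisor in $\sY$, and $\Gamma_B=\pm[X]$. So
\[
z=\sum_a\kappa_a[X\cap\sigma_a(B)]
\]
is a $0$-cycle on $X\setminus X_\sing$. Restricting the relation of Lemma~\ref{lem:Krel} to $X$ gives $\cl^d(z)=0$.

On the other hand, $\psi(z)$ is the class of the divisor of $\prod_a(F\circ\sigma_a)^{\kappa_a}$, a function that restricts to $t$ on $E$. So $j\psi(z)=0$ only if $t^j\in\Lambda$ is a constant, that is, only if $n$ divides $j$. Since $nz=0$ by the Corollary, $z$ has order exactly $n=(d-1)!$.

Now let $k$ be arbitrary, and carry out the construction over $\bar k$. The scheme and the points of $z$ descend to a finite extension $k'$ of $k$. As $K_0$ commutes with filtered unions of base fields, we may assume that the class of $z$ in $K_0$ already vanishes over $k'$. Let $X^*$ be the locus where the descended scheme is not smooth over $k'$. Base change to $\bar k$ takes embedded relations to embedded relations, so the order of $z$ over $k'$ is divisible by $n$. By the Corollary it equals $n$. Viewed over $k$, the descended scheme is the required example.
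\end{proof}

\end{document}
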